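# A one-relator proof that Cannon–Thurston maps need not exist for Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Charney, Cordes, Goldsborough, Sisto and Zbinden that $F_2*\mathbb Z^2$ has type-preserving mapping tori with no Cannon–Thurston map between Morse boundaries. Our automorphisms are explicit. One small cancellation relator gives type preservation, and one ideal triangle rules out the map. We also show that their companion existence theorem is false as stated, and we prove a corrected version.

## 1. Introduction

Write $\partial_*\Gamma$ for the Morse boundary of a finitely generated group $\Gamma$. Our main purpose is to prove the following theorem.

**Theorem A** ([CCGSZ, Theorem 1.1]). *There are infinitely many automorphisms $\varphi$ of $H=F_2*\mathbb Z^2$ such that, for $G=H\rtimes_\varphi\mathbb Z$:*

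1. *every Morse element of $H$ is a Morse element of $G$;*
2. *there is no continuous $H$-equivariant map $\partial_*H\to\partial_*G$.*

### Previous work

Mitra [Mi] proved that a normal hyperbolic subgroup of a hyperbolic group has a Cannon–Thurston map. For Morse boundaries, non-existence examples with $H$ hyperbolic appear in [BCGGS, Proposition 5.5] and [CRSZ, §6].

The only earlier argument for Theorem A that I know is the one in [CCGSZ], whose arXiv numbering I follow. It takes $\varphi=\psi*\mathrm{id}$ on $H_0*\mathbb Z^2$, where $\psi$ is a hyperbolic automorphism of a hyperbolic group $H_0$. Part (1) rests on the combination theorems of Bestvina–Feighn and Dahmani. Part (2) rests on three propositions, the central one being a quadrangle estimate for the geodesics $[1,\varphi^n(h)]$ in $G$.

That argument covers $F_k*\mathbb Z^2$ for $k\ge3$, but not the stated case $k=2$. By Nielsen's theorem, every automorphism of $F_2=\langle a,b\rangle$ sends $[a,b]$ to a conjugate of $[a,b]^{\pm1}$, so none is hyperbolic. Other automorphisms could be treated with the theory of atoroidal automorphisms of free products [DL], at the cost of more machinery.

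### What is new

Section 3 proves Theorem A as stated, and the same proof works for every $k\ge2$. There are two simplifications.

* **No combination theorem is used.** We choose $\varphi$ so that $G$ is a quotient of $\mathbb Z*\mathbb Z^3$ by one $C'(1/6)$ relator. Relative hyperbolicity then follows from Dehn's algorithm. The existence of hyperbolic automorphisms is not needed either.
* **No quadrangle estimate is used.** We follow boundary fixed points of the elements $\varphi^n(a)$ instead of the elements themselves. Equivariance leaves at most two choices for the image of each point, and one triangle gives the contradiction.

The idea of combining compactness of strata with Morse triangles comes from [CCGSZ, Proposition 3.6]. We also pass from relative hyperbolicity to (1) as they do. Dynamical obstructions to Cannon–Thurston maps appear in [BCGGS]. Our word $w$ is of the kind introduced by Rips [Ri], which Baker and Riley [BR] used for their example among hyperbolic groups.

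Sections 4 and 5 are not needed for Theorem A. Section 4 gives a short proof of the general criterion [CCGSZ, Theorem 3.2]. Section 5 concerns [CCGSZ, Theorem 1.2], which asserts that some mapping torus of the right-angled Artin group on a path of length 3 has a Cannon–Thurston map. **That statement is false**, so it cannot be reproved. Theorem B shows that it fails for every automorphism. Theorem C proves the same conclusion for a different distorted right-angled Artin group.

## 2. Standard facts and one lemma

We identify a group with a Cayley graph. A quasi-geodesic $\gamma$ is *$M$-Morse* if every $(K,C)$-quasi-geodesic with endpoints on $\gamma$ lies within $M(K,C)$ of $\gamma$. An element $g$ is *Morse* if $(g^n)_{n\in\mathbb Z}$ is a Morse quasi-geodesic.

To verify the Morse property it suffices to test *$(K,C)$-paths* [BH, III.H.1.11]. These are the edge paths in which every subpath, from $p$ to $q$ say, has length at most $Kd(p,q)+C$.

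A subset of $\Gamma\cup\partial_*\Gamma$ is *uniformly Morse* if, for a single $M$, each of its points is joined to $1$ by an $M$-Morse geodesic. The boundary points so joined form the stratum $\partial_*^M\Gamma$, and $\partial_*\Gamma$ is the direct limit of the strata.

We use the following facts, valid in every finitely generated group. In (M1) and (M2), the new bounds depend only on the given gauges and constants.

* **(M1)** Subpaths of a Morse quasi-geodesic are Morse. A quasi-geodesic with the same endpoints as a Morse one is Hausdorff-close to it and is Morse. A Morse quasi-geodesic ray is Hausdorff-close to a Morse geodesic ray with the same origin [Co, §2].
* **(M2)** If two sides of a geodesic triangle with vertices in $\Gamma\cup\partial_*\Gamma$ are Morse, so is the third [CCM, Lemma 2.4].
* **(M3)** A subset of $\partial_*\Gamma$ is uniformly Morse if and only if it lies in a compact set ([Co] and [CD, Lemma 4.1]). So continuous maps between Morse boundaries preserve uniformly Morse sets.
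* **(M4)** An element of infinite order fixes at most two points of $\partial_*\Gamma$. Indeed, the coarse centres of three distinct points form a non-empty bounded set [CCM, Lemma 2.5], which their stabiliser preserves.
* **(M5)** A Morse element lies in no subgroup isomorphic to $\mathbb Z^2$ [DMS, Lemma 3.25].

**Lemma 1.** *Let $g\in\Gamma$ be undistorted and of infinite order. Suppose there are points $\eta_n\in\partial_*\Gamma$, $n\ge0$, such that both $\{\eta_n\}$ and $\{g^{-n}\eta_n\}$ are uniformly Morse. Then $g$ is Morse.*

*Proof.* The triangles with vertices $1,g^n,\eta_n$ have two uniformly Morse sides, namely $[1,\eta_n)$ and $g^n[1,g^{-n}\eta_n)$. By (M2) the geodesics $[1,g^n]$ are uniformly Morse. By (M1) so are the quasi-geodesics $(1,g,\dots,g^n)$. Every finite segment of $(g^n)_{n\in\mathbb Z}$ is a translate of one of these. ∎

## 3. Proof of Theorem A

Let $H=\langle a,b\rangle*\langle x,y\mid[x,y]\rangle$. For $m\ge8$ put
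$$w=xb\,x^2b\cdots x^mb,$$
and define
$$\varphi(a)=b,\qquad\varphi(b)=aw,\qquad\varphi(x)=x,\qquad\varphi(y)=y.$$
This is the swap $a\leftrightarrow b$ followed by $a\mapsto aw$. It is an automorphism because $w$ does not involve $a$. Different values of $m$ give different automorphisms.

Let $G=H\rtimes_\varphi\langle t\rangle$, where $tht^{-1}=\varphi(h)$, and let $P=\langle x,y,t\rangle\cong\mathbb Z^3$.

### Part (1)

We use two standard results.

* **(R1) Greendlinger's lemma for free products** [LS, Theorem V.9.3]. Let $r$ be a cyclically reduced element of a free product whose symmetrisation satisfies $C'(1/6)$. Then the normal form of any non-trivial element of $\langle\!\langle r\rangle\!\rangle$ contains more than half of a cyclic permutation of $r^{\pm1}$. Lengths are counted in syllables.
* **(R2)** If a finitely generated group is hyperbolic relative to $P$, then every element of infinite order that is not conjugate into $P$ is Morse ([O2, Corollary 1.7] and [DS, Lemma 4.15]).

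Eliminate the generator $a=t^{-1}bt$. The remaining relation $tbt^{-1}=aw$ gives $G=(\langle b\rangle*P)/\langle\!\langle r\rangle\!\rangle$, where
$$r=t\cdot b^{-1}\cdot t^{-2}\cdot b\cdot(tx)\cdot b\cdot x^2\cdot b\cdots x^m\cdot b.$$
This word has $2m+4\ge20$ syllables. The $P$-syllables of $r$ and $r^{-1}$ are
$$t^{\pm1},\quad t^{\pm2},\quad(tx)^{\pm1},\quad x^{\pm2},\ \dots,\ x^{\pm m},$$
and each occurs exactly once.

An element of the symmetrisation of $r$ is a cyclic permutation of $r^{\pm1}$, possibly with its first syllable split between the two ends. It is determined by its first three syllables. Indeed, the second or third is a whole $P$-syllable, which identifies the cyclic permutation, and the first then identifies the splitting. So a piece has at most three syllables, even allowing its last syllable to be partial. Since $3<20/6$, condition $C'(1/6)$ holds.

By (R1), any non-trivial element of $\langle\!\langle r\rangle\!\rangle$ can be shortened by multiplying it by one conjugate of $r^{\pm1}$. So a word of length $\ell$ in the alphabet $\{b^{\pm1}\}\cup P$ that is trivial in $G$ is, in $\langle b\rangle*P$, a product of at most $\ell$ such conjugates. This linear relative isoperimetric inequality is Osin's definition [O1] of $G$ being hyperbolic relative to $P$. (This use of Dehn's algorithm is well known; see for example [EN].)

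Let $h$ be a Morse element of $H$. Since $H$ is normal, for every $g\in G$ we have
$$H\cap gPg^{-1}=g(H\cap P)g^{-1}\cong\mathbb Z^2.$$
By (M5), $h$ lies in none of these subgroups. By (R2), $h$ is Morse in $G$.

### Part (2)

The words $\varphi(a)$ and $\varphi(b)$ are positive words in $a,b,x$. They begin and end with letters from $\{a,b\}$, and they do not contain $x^{m+1}$. By induction the same holds for
$$u_n=\varphi^n(a)=t^nat^{-n},\qquad n\ge0.$$
Let $\rho_n$ be the ray from $1$ in $H$ that spells $u_nu_nu_n\cdots$. It is geodesic, as the homomorphism $H\to\mathbb Z$ sending every generator to $1$ shows.

The rays $\rho_n$ are uniformly Morse. Indeed, each edge labelled $a$ or $b$ separates the Cayley graph of $H$. So a $(K,C)$-path between two vertices of $\rho_n$ crosses, in order, all such edges of $\rho_n$ between them. It therefore splits into subpaths whose endpoints lie on $\rho_n$ at distance at most $m$. Each subpath has length at most $Km+C$.

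Let $\xi_n\in\partial_*H$ be the endpoint of $\rho_n$. It is fixed by $u_n$. Suppose that $f:\partial_*H\to\partial_*G$ is continuous and $H$-equivariant, and put $\eta_n=f(\xi_n)$.

* By continuity and (M3), the set $\{\eta_n\}$ is uniformly Morse.
* By equivariance $t^nat^{-n}$ fixes $\eta_n$, so $a$ fixes $t^{-n}\eta_n$. By (M4) the set $\{t^{-n}\eta_n\}$ has at most two points, so it is uniformly Morse too.

The projection $G\to\mathbb Z$ shows that $t$ is undistorted. So $t$ is Morse by Lemma 1. But $t\in\langle t,x\rangle\cong\mathbb Z^2$, contradicting (M5). This proves Theorem A. ∎

**Remark.** For $F_k=\langle a_1,\dots,a_k\rangle$ with $k\ge2$, put $a=a_1$ and $b=a_2$. Define $\varphi(a_i)=a_{i+1}$ for $i<k$ and $\varphi(a_k)=aw$. The syllables $t,t^{-2}$ of $r$ become $t^{k-1},t^{-k}$, and the same proof applies to $F_k*\mathbb Z^2$.

## 4. The general criterion

**Proposition 2.** *Let $H\le G$ be finitely generated groups. Let $t\in G$ be undistorted, of infinite order and not Morse. Suppose that the elements $h_n=t^nht^{-n}$, $n\ge0$, form a uniformly Morse subset of $H$, and that $|h_n|_G\to\infty$. Then there is no continuous $H$-equivariant map $\partial_*H\to\partial_*G$.*

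This contains [CCGSZ, Theorem 3.2]. There $G=H\rtimes Q$, and $t$ is an undistorted infinite-order element of $Q$ that commutes with an infinite-order element of $H$. Such a $t$ is undistorted in $G$ because $Q$ is a retract, and it is not Morse by (M5).

*Proof.* Suppose $f$ is such a map. We begin as in [CCGSZ, Proposition 3.6]. A limit of the geodesics $[1,h_n]$ in $H$ gives a point $\xi\in\partial_*H$. By (M2), $\{h_n\xi\}$ is uniformly Morse, and by (M3) so is $\{h_nf(\xi)\}$. By (M2) again, the geodesics $\gamma_n=[1,h_n]$ in $G$ are uniformly Morse.

Fix $k\ge0$. Along some sequence of indices $n$, both $\gamma_n$ and $\gamma_{n+k}$ converge to rays. Call their endpoints $\zeta_k$ and $\eta_k$. By (M1), these rays are Morse with a gauge independent of $k$.

Since $t^kh_n=h_{n+k}t^k$, corresponding endpoints of $t^k\gamma_n$ and $\gamma_{n+k}$ are at distance $|t^k|_G$. By (M1), the Hausdorff distance between these two segments is bounded independently of $n$. Hence $t^k\zeta_k=\eta_k$. Lemma 1 now shows that $t$ is Morse, a contradiction. ∎

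## 5. The existence theorem

### 5.1. The path of length 3

**Theorem B.** *Let $H=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle$, let $\varphi$ be any automorphism of $H$, and let $G=H\rtimes_\varphi\langle t\rangle$. There is no $H$-equivariant map $\partial_*H\to\partial_*G$, continuous or not.*

*Proof.* Write $H=A*_EB$, where $A=\langle a,b,c\rangle$, $B=\langle b,c,d\rangle$ and $E=\langle b,c\rangle$. Put
$$g=(aca^{-1})(dbd^{-1}).$$
The two factors lie in $A\setminus E$ and $B\setminus E$, so $g$ acts hyperbolically on the Bass–Serre tree. Every join in the defining graph lies in $\{a,b,c\}$ or $\{b,c,d\}$, so $g$ is not conjugate into a join subgroup. For a connected defining graph, such an element is Morse ([BC, §5]; [KMT, Theorem 1.1]). Thus $g$ fixes a point $\xi\in\partial_*H$, the endpoint of $(g^n)_{n\ge0}$.

Let $T$ be the group of automorphisms
$$a\mapsto au,\quad b\mapsto b,\quad c\mapsto c,\quad d\mapsto dv\qquad(u,v\in E).$$
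Since $E$ is abelian, they all fix $g$. We claim that $N=\mathrm{Inn}(H)\,T$ has finite index in $\mathrm{Aut}(H)$.

By Laurence's theorem [La], $\mathrm{Aut}(H)$ is generated by graph symmetries, inversions, partial conjugations and transvections. The complement of each vertex star is connected, so the partial conjugations are inner. The transvections are $a\mapsto ab$, $a\mapsto ac$, $d\mapsto db$ and $d\mapsto dc$, and these lie in $T$. The symmetries and inversions generate a finite group, so it suffices to check that they normalise $N$.

This is clear for the graph symmetry and for the inversions of $b$ and $c$. The inversion of $a$ conjugates $a\mapsto au$ to $a\mapsto u^{-1}a$. For $u=b^pc^q$, the latter is $a\mapsto au^{-1}$ followed by conjugation by $c^{-q}$, so it lies in $N$. The inversion of $d$ is symmetric. This proves the claim.

Hence some $s\in Ht^k$, with $k\ge1$, acts on $H$ as an element of $T$. Then $\langle g,s\rangle\cong\mathbb Z^2$, so $g$ is not Morse in $G$. The subgroup
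$$H\rtimes\langle s\rangle=(A\rtimes\langle s\rangle)*_{E\times\langle s\rangle}(B\rtimes\langle s\rangle)$$
has finite index in $G$, and $g$ is hyperbolic on its Bass–Serre tree. So $g$ is undistorted in $G$.

If $f$ were an equivariant map, then $g$ would fix $f(\xi)$. Lemma 1, with $\eta_n=f(\xi)$ for all $n$, would make $g$ Morse in $G$, a contradiction. ∎

The automorphism used in [CCGSZ, §4] is $a\mapsto ab$. It lies in $T$, so $t$ itself commutes with $g$ and fixes its axis in the Bass–Serre tree pointwise. The action on that tree is therefore not acylindrical, contrary to [CCGSZ, Lemma 4.3]. The proof of that lemma overlooks conjugators such as $aca^{-1}$.

### 5.2. A corrected example

For $z_n\in\Gamma\cup\partial_*\Gamma$ and $\xi\in\partial_*\Gamma$, the notation $z_n\to\xi$ has its usual meaning: there are uniformly Morse geodesics from $1$ to $z_n$, and every subsequence of them has a further subsequence converging to a ray representing $\xi$. This notion describes the metrisable topology of each stratum.

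**Theorem C.** *Let $H=V_1*V_2$ with $V_1\cong V_2\cong\mathbb Z^2$. Let $\varphi$ act on each factor by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $G=H\rtimes_\varphi\langle t\rangle$. Then $H$ is distorted in $G$, and there is a continuous $H$-equivariant map $f:\partial_*H\to\partial_*G$. Moreover, if $h_n\in H$ and $h_n\to\xi\in\partial_*H$, then $h_n\to f(\xi)$ in $G$.*

*Proof.* For $1\ne v\in V_1$, the $H$-length of $t^nvt^{-n}$ grows exponentially, so $H$ is distorted. Generate $H$ by bases of $V_1$ and $V_2$, and add $t$ to generate $G$. Following the strategy of [CCGSZ, §4], we prove:

*Claim. Every $M$-Morse geodesic from $1$ in $H$ is a Morse quasi-geodesic in $G$, with constants and gauge depending only on $M$.*

Such a geodesic spells a normal form $s_1s_2\cdots$. Each syllable is a Morse segment in an isometrically embedded copy of $\mathbb Z^2$, so its length is at most some $L=L(M)$. It suffices to prove the claim for the sequence $g_i=s_1\cdots s_i$.

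The cosets $g_i\langle t\rangle$ are consecutive edges of a geodesic in the Bass–Serre tree of
$$G=(V_1\rtimes\langle t\rangle)*_{\langle t\rangle}(V_2\rtimes\langle t\rangle).$$
Adjacent elements $z,z'$ of $G$ give equal or adjacent edges $z\langle t\rangle,z'\langle t\rangle$. So for $p<q$, any path from $g_p$ to $g_q$ meets the cosets in order, at points $z_i=g_it^{k_i}$ with $k_p=k_q=0$. In particular
$$q-p\le d_G(g_p,g_q)\le L(q-p).$$

Now suppose the path is a $(K,C)$-path. The matrix has no non-zero periodic vector. So for each syllable $s$, the map
$$(k,l)\longmapsto t^{-k}st^l=\varphi^{-k}(s)\,t^{l-k}$$
is injective. Balls are finite, so there is $R=R(K,L)$ such that
$$d_G(z_{i-1},z_i)\ge KL+1\quad\text{whenever}\quad\max(|k_{i-1}|,|k_i|)>R.$$

Call an index $i$ *good* if $|k_i|\le R$. Both $p$ and $q$ are good. For consecutive good indices $i<j$, the subpath from $z_i$ to $z_j$ has length
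$$\ell\le K\bigl(L(j-i)+2R\bigr)+C.$$
If $j>i+1$, then also $\ell\ge(KL+1)(j-i)$, which gives $j-i\le2KR+C$. In either case $\ell$ is bounded in terms of $K,C,L$. So the path stays uniformly close to the sequence $(g_i)$, and the claim follows.

By the claim and (M1), each $M$-Morse geodesic $\alpha$ from $1$ in $H$ is within Hausdorff distance $D$ of an $M'$-Morse geodesic $\bar\alpha$ from $1$ in $G$. Here $D$ and $M'$ depend only on $M$, and we take the same endpoint if $\alpha$ is finite. For rays define $f([\alpha])=[\bar\alpha]$. Finite Hausdorff distance in $H$ implies finite Hausdorff distance in $G$, so $f$ is well defined and equivariant.

Suppose that $M$-Morse segments or rays $\alpha_n$ from $1$ converge to a ray $\alpha$. Any subsequential limit of the $\bar\alpha_n$ contains $\alpha$ in its closed $D$-neighbourhood, so it is a ray representing $f([\alpha])$. Applied to segments, this gives the last assertion of the theorem. Applied to rays, it shows that $f$ is continuous on each stratum, and hence on the direct limit. ∎

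## References

[BC] J. Behrstock, R. Charney, *Divergence and quasimorphisms of right-angled Artin groups*, Math. Ann. 352 (2012).

[BCGGS] B. Beeker, M. Cordes, G. Gardam, R. Gupta, E. Stark, *Cannon–Thurston maps for CAT(0) groups with isolated flats*, arXiv:1810.13285.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BR] O. Baker, T. Riley, *Cannon–Thurston maps do not always exist*, Forum Math. Sigma 1 (2013), e3.

[CCGSZ] R. Charney, M. Cordes, A. Goldsborough, A. Sisto, S. Zbinden, *(Non-)existence of Cannon–Thurston maps for Morse boundaries*, Bull. Lond. Math. Soc. 57 (2025), 463–471; arXiv:2405.17572.

[CCM] R. Charney, M. Cordes, D. Murray, *Quasi-Möbius homeomorphisms of Morse boundaries*, Bull. Lond. Math. Soc. 51 (2019); numbering as in arXiv:1801.05315.

[CD] M. Cordes, M. G. Durham, *Boundary convex cocompactness and stability of subgroups of finitely generated groups*, Int. Math. Res. Not. (2019).

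[Co] M. Cordes, *Morse boundaries of proper geodesic metric spaces*, Groups Geom. Dyn. 11 (2017); corrigendum by M. Cordes, A. Sisto and S. Zbinden (2024).

[CRSZ] M. Cordes, J. Russell, D. Spriano, A. Zalloum, *Regularity of Morse geodesics and growth of stable subgroups*, J. Topol. 15 (2022).

[DL] F. Dahmani, R. Li, *Relative hyperbolicity for automorphisms of free products*, arXiv:1901.06760.

[DMS] C. Druţu, S. Mozes, M. Sapir, *Divergence in lattices in semisimple Lie groups and graphs of groups*, Trans. Amer. Math. Soc. 362 (2010).

[DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005).

[EN] E. Einstein, T. Ng, *Relative cubulation of small cancellation free products*, arXiv:2111.03008.

[KMT] T. Koberda, J. Mangahas, S. J. Taylor, *The geometry of purely loxodromic subgroups of right-angled Artin groups*, Trans. Amer. Math. Soc. 369 (2017).

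[La] M. Laurence, *A generating set for the automorphism group of a graph group*, J. London Math. Soc. 52 (1995).

[LS] R. Lyndon, P. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[Mi] M. Mitra, *Cannon–Thurston maps for hyperbolic group extensions*, Topology 37 (1998).

[O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[O2] D. Osin, *Elementary subgroups of relatively hyperbolic groups and bounded generation*, Internat. J. Algebra Comput. 16 (2006).

[Ri] E. Rips, *Subgroups of small cancellation groups*, Bull. London Math. Soc. 14 (1982).
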